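\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Hyperbolic systems in a domain with a corner]{Hyperbolic Systems in a Domain with a Corner: Boundary conditions and the undecidability of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kreiss condition has no effective analogue at a corner. For symmetric hyperbolic systems with constant rational coefficients, no algorithm decides well-posedness in $L^2$ in a quarter plane, solvability for smooth data in a quarter space, or strong well-posedness in a four-dimensional orthant. Strong well-posedness is undecidable in the quarter plane as well if two generic real numbers are allowed in the coefficients. In all cases each face is noncharacteristic and satisfies the uniform Kreiss condition.
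\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolic systems are often solved in boxes, and one would like a test which tells whether given boundary conditions are admissible there. In a half-space such a test exists. By the work of Kreiss \cite{Kre70} (see \cite{GMWZ07} for symmetric systems with constant coefficients), strong well-posedness is equivalent to the uniform Kreiss--Lopatinskii condition. This condition is semialgebraic in the coefficients, so Tarski's algorithm \cite{Tar51} checks it in finitely many steps. The problem of finding a corresponding criterion at a corner goes back to Osher \cite{Osh73,Osh74}. We prove in this article that no criterion which can be checked in finitely many steps exists.

Osher supplemented the Kreiss conditions on the two sides with the invertibility of an operator which carries a trace from one side to the other and back, and he obtained estimates with a loss of derivatives. His examples, and those of Sarason and Smoller \cite{SS74}, show that two well-posed half-space problems can combine into an ill-posed corner problem. On the positive side, dissipative boundary conditions are treated in \cite{Sar62} and, for elliptic generators, in \cite{HR17}. Huang and Temam \cite{HT12} solved the linearized shallow water equations in a rectangle by splitting the stationary system into elementary modes and assigning boundary conditions to each mode, and they extended the method to other symmetric systems in \cite{HT13}. The thesis \cite{Ben15} revisits Osher's theory and discusses the characterization problem, which as far as we know has remained open.

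Our starting point is the decoupled form of \cite{HT12}. In the fully hyperbolic subcritical case of that paper, one transport mode runs from the south side to the west side and another runs back, and each is set to zero where it enters. We take many such pairs and let the boundary condition feed the outgoing modes into the incoming ones. A round trip multiplies the distance to the corner by a constant and takes a time proportional to that distance. Interference between round trips can test whether this distance, measured in wavelengths, is divisible by a given integer. Multiplications and divisibility tests suffice for universal computation.

To a counter machine we thus attach a rational system in the quarter plane which generates a semigroup in $L^2$ if and only if the machine does not halt. In the quarter space the alternative is sharper: either there is a bounded semigroup, or some smooth datum has no $L^2$ solution on any time interval. To a set of Wang tiles we attach a system in the quarter plane which is strongly well-posed if and only if the tiles do not tile the plane. The coefficients of this system involve two algebraically independent numbers, and a last construction avoids them at a corner of codimension four.

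Several ideas are borrowed from the theory of computation. Counters are stored as exponents following Minsky \cite{Min67} and Conway \cite{Con72}, and machines are made reversible following Bennett \cite{Ben73} and Morita \cite{Mor96}. Restarting a computation in order to produce growth is a device of \cite{BT00}. Undecidable spectral problems were obtained from tilings in \cite{CPW15} and from wreath products in \cite{Gra15}. Our last construction realizes by characteristics the piecewise affine maps of \cite{Moo90,BBKPT}; see \cite{RTY94} for a related use of light rays. We know of no earlier undecidability result for hyperbolic corner problems.

After fixing the definitions below, we reduce the problem to an equation on one face in Section \ref{s2}. Section \ref{s3} deals with semigroups and solvability, and Section \ref{s4} with strong well-posedness. The main theorems are collected in Section \ref{s5}, together with remarks on their scope.

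\medskip
\textbf{The decoupled system.}
Let $\Omega=(0,\infty)^k\times\R^{d-k}$, with faces $\Gamma_i\subset\{x_i=0\}$, $1\le i\le k$. The quarter plane, the quarter space and the orthant correspond to $(k,d)=(2,2)$, $(2,3)$ and $(4,4)$. We consider
\begin{equation}\label{sys}
\p_tu+\mc Au=F\ \text{ in }\Omega,\qquad B_iu=b_i\ \text{ on }\Gamma_i,\qquad \mc A=\sum_{i=1}^dA_i\p_i .
\end{equation}
Throughout, the $A_i$ are constant real \emph{diagonal} matrices and $A_1,\dots,A_k$ are invertible. Each component of $u$, or \emph{mode}, is transported with a constant velocity and is either incoming or outgoing on each face. The boundary operators have the form $B_iu=u_{\rm in}-R_iu_{\rm out}$ with constant real matrices $R_i$. If the modes leaving through $\Gamma_i$ are given a large weight in the energy, the condition on $\Gamma_i$ becomes maximal and strictly dissipative. Hence each half-space problem satisfies the uniform Kreiss condition.

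We write $L^2_\gamma=e^{\gamma t}L^2$ and $\norm{u}_\gamma=\norm{e^{-\gamma t}u}_{L^2}$, with $t\in\R$, and we use three notions of well-posedness.

\smallskip
\textsc{Strong well-posedness.} For all $\gamma>0$ and $F,b\in L^2_\gamma$, problem \eqref{sys} has a unique solution in $L^2_\gamma$ with traces in $L^2_\gamma$, and, with $C$ independent of $\gamma$,
\begin{equation}\label{kreiss}
\gamma\norm{u}_\gamma^2+\norm{u|_{\p\Omega}}_\gamma^2\le C\big(\gamma^{-1}\norm{F}_\gamma^2+\norm{b}_\gamma^2\big).
\end{equation}

\textsc{Well-posedness in $L^2$.} As in \cite{HT12}, let $H$ be the space of square integrable vector functions on $\Omega$, and let $A$ be the restriction of $\mc A$ to
\[
\mc D(A)=\{u\in H:\ \mc Au\in H,\ B_iu=0\text{ on }\Gamma_i\text{ for all }i\}.
\]
We require that $-A$ generate a strongly continuous semigroup on $H$.

\smallskip
\textsc{Solvability.} For $b=0$ and every $F\in\mc C_c^\infty(\R\times\overline\Omega)$ vanishing for $t\le0$, there are $t_1>0$ and a solution in $L^2((-\infty,t_1)\times\Omega)$ vanishing for $t<0$. By Duhamel's formula, this follows from well-posedness in $L^2$.

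\section{Traces and reduction to the boundary}\label{s2}

\subsection{A trace lemma}
Let $c\in\R^d$ with $c_1\cdots c_k\ne0$. A \emph{chord} is the intersection of $\Omega$ with a line parallel to $c$. We denote by $\ell(x)$ the length of the chord with endpoint $x\in\p\Omega$, and by $\mathbf n$ the outer normal.

\begin{lemma}\label{trace}
\begin{enumerate}[(i)]
\item If $u$ and $c\cdot\nabla u$ belong to $L^2(\Omega)$, then $u$ has a trace almost everywhere on $\p\Omega$, and
\[
\norm{\min(1,\ell)^{1/2}u}_{L^2(\p\Omega)}\le C(\norm u+\norm{c\cdot\nabla u}).
\]
If the incoming trace is in $L^2$, so is the outgoing trace, and $2\re(c\cdot\nabla u,u)=\int_{\p\Omega}c\cdot\mathbf n\,|u|^2$.
\item For $\gamma>0$ and $F,b\in L^2_\gamma$, the equation $\p_tu+c\cdot\nabla u=F$ has a unique solution in $L^2_\gamma$ with incoming trace $b$, and \eqref{kreiss} holds. The same is true in $L^2(\Omega)$ for $\tau u+c\cdot\nabla u=F$ when $\re\tau=\gamma$.
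\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $u$ belongs to $H^1$ on almost every chord, and the assertions are the trace inequality and the integration by parts formula on an interval. We integrate them over the set of chords, whose measure is proportional to $|c\cdot\mathbf n|$ times surface measure at either end. In (ii) we solve the ordinary differential equation on each characteristic and integrate its energy estimate in the same way.
\end{proof}

\subsection{Channels and circuits}
Set $\Gamma=\Gamma_k$. A \emph{channel} is a pair of modes $(v,w)$ such that $v$ enters and $w$ leaves through $\Gamma$. On the other faces, the incoming trace of $v$, if any, is zero, and that of $w$ is a constant multiple of the outgoing trace of $v$. We write $g=v|_\Gamma$ and $r=w|_\Gamma$. For $F=0$ we have $r=Wg$, where $W$ is the \emph{operator of the channel}.

For $k=2$ we use the following channels; those of the orthant appear in Subsection \ref{orthant}. Given $\lambda,\theta>0$ and $a\in\R$, the velocities of $v$ and $w$ are
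\[
\tfrac2\theta(-1,1,a)\quad\text{and}\quad\tfrac2\theta(\lambda,-1,0),
\qquad\text{with } w=\lambda^{-1/2}v\ \text{ on }\Gamma_1 .
\]
When $d=2$ we drop $a$ and the third coordinate. In the coordinates $(s,z)=(x_1,x_3)$ on $\Gamma$, following the characteristics gives
\[
(Wg)(t+\theta s,\lambda s,z+as)=\lambda^{-1/2}g(t,s,z).
\]
After a Laplace transform in $t$ and a Fourier transform in $z$ this reads
\begin{equation}\label{symbol}
W(\tau,\eta)=D_\lambda\, e^{-(\theta\tau+ia\eta)s},\qquad (D_\lambda g)(s)=\lambda^{-1/2}g(s/\lambda),
\end{equation}
and $D_\lambda$ is unitary on $L^2(0,\infty)$. For a system made of such channels we give $H$ the squared norm $\sum_j\frac{\theta_j}2(\norm{v_j}^2+\norm{w_j}^2)$. The fluxes through $\Gamma_1$ then cancel, and Lemma \ref{trace} yields
\begin{equation}\label{green}
2\re\langle\mc Au,u\rangle_H=\norm r^2-\norm g^2\qquad\text{whenever }g\in L^2.
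\end{equation}

If $\mc Q(\tau)$ is a linear combination of products of the operators \eqref{symbol}, with $\eta$ fixed, then
\begin{equation}\label{max}
\sup_{\re\tau>0}\norm{\mc Q(\tau)}\le\sup_{\omega\in\R}\norm{\mc Q(i\omega)}.
\end{equation}
Indeed, each function $(\mc Q(\tau)g,g')$ is bounded and holomorphic for $\re\tau>0$, and continuous up to the imaginary axis.

A \emph{circuit} with $\nu$ layers is a square matrix of operators, given as a product
\[
T=C_\nu W_\nu C_{\nu-1}\cdots C_1W_1C_0 .
\]
Here the $C_i$ are constant real matrices, possibly rectangular, and the $W_i$ are diagonal matrices of channel operators. The circuit is \emph{passive} if every $C_i$ has Euclidean operator norm at most $1$. A product of passive circuits is passive.

The \emph{problem attached to $T$} is the system \eqref{sys} formed by all these channels, with the conditions
\begin{equation}\label{bc}
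g_1=C_0C_\nu r_\nu,\qquad g_{i+1}=C_ir_i\quad(1\le i<\nu)\qquad\text{on }\Gamma,
\end{equation}
where $g_i,r_i$ are the traces of the $i$-th layer. We say that there is a \emph{source} $h$ if the first condition is replaced by
\[
g_1=C_0X,\qquad X=C_\nu r_\nu+h .
\]
For $F=0$ we then have $X=TX+h$.

\subsection{The reduction}
All our channel operators are bounded on $L^2_\gamma$ for $\gamma\ge0$, preserve boundedness of supports, and commute with the dilations $(t,x)\mapsto(\mu t,\mu x)$. The following is Osher's corner condition in the present setting.

\begin{prop}\label{red}
The problem attached to $T$ is strongly well-posed if and only if $I-T$ is invertible on $L^2_1(\R\times\Gamma)$. In that case $\norm X_0\le C\norm{X-TX}_0$ for all $X\in L^2(\R\times\Gamma)$.
\end{prop}

\begin{proof}
By Lemma \ref{trace}, a solution is determined by the $g_i$, and $r_i-W_ig_i$ is a function of the data, of norm at most $C(\gamma^{-1/2}\norm F_\gamma+\norm b_\gamma)$. Write $T=T'C_0$. Eliminating $g_2,\dots,g_\nu$ leaves the equation $(I-C_0T')g_1=b'$. Here $b'$ obeys the same bound, and it is arbitrary because it includes the datum of the first condition in \eqref{bc}. Now $I-C_0T'$ is invertible exactly when $I-T'C_0$ is. By dilation, neither the invertibility nor the norm of the inverse depends on $\gamma>0$. This proves the equivalence. The last assertion follows by letting $\gamma\to0$ for $X$ with bounded support, and then by density.
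\end{proof}

\section{The semigroup case}\label{s3}

In this section $k=2$ and $d\in\{2,3\}$.

\subsection{A preliminary result on counter machines}
A counter machine is a finite directed graph with an initial and a final vertex, acting on counters with values in $\{0,1,2,\dots\}$. Each edge is idle or carries one instruction for one counter $c$: a test $c=0$ or $c>0$, an increment $c^+$, or a decrement $c^-$. The machine is \emph{deterministic} if any two edges leaving a vertex are the two complementary tests of one counter. It is \emph{reversible} if the same holds for the edges entering a vertex. It \emph{halts} if, started at the initial vertex with all counters zero, it reaches the final vertex.

By Minsky's theorem \cite[Chapter 14]{Min67}, no algorithm decides whether a deterministic machine $\mc M$ with two counters halts. One may assume that $\mc M$ is never blocked before the final vertex and never decrements a zero counter.

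Let $\mc P=\{4,9,25,49\}$. We use squares in order to keep all coefficients rational. A \emph{program} consists of:
\begin{itemize}
\item a finite set $Q$ with two distinct elements $q_0,q_f$;
\item partially defined injections $\rho,\rho_p^+,\rho_p^0$ of $Q$ into itself, for $p\in\mc P$, such that $q_0$ is not in the range of $\rho$ and the $\rho_p^+,\rho_p^0$ are undefined at $q_f$;
\item multipliers $\lambda(q)\in\{1\}\cup\{p^{\pm1}:p\in\mc P\}$, for $q\in Q$.
\end{itemize}
One step from $(q,N)\in Q\times\Z$ is as follows. For $p=4,9,25,49$ in turn, apply $\rho_p^+$ to the state if $p\mid N$, and $\rho_p^0$ otherwise. If $q'$ is the result, move to $(\rho(q'),\lambda(q')N)$. The orbit ends when one of the maps is undefined.

\begin{lemma}\label{prog}
From $\mc M$ one can compute a program whose steps take integers to integers, with the following properties.
\begin{enumerate}[(i)]
\item If $\mc M$ does not halt, no orbit starting in $\{q_0\}\times\Z$ reaches the state $q_f$.
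\item If $\mc M$ halts, the orbit of $(q_0,1)$ ends at $(q_f,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make $\mc M$ reversible, as in \cite{Ben73,Mor96}. After adding idle edges, no edge enters the initial vertex, none leaves the final vertex, and at most two enter any vertex. Add two counters $m,n$ and consider the following graph, in which $i=0,1$ and an arrow with several labels is a chain of edges:
\begin{gather*}
{\rm in}\xrightarrow{n=0}a_0,\qquad a_0\xrightarrow{m>0,\ m^-}a_1,\qquad a_1\xrightarrow{m>0,\ m^-,\ n^+,\ n>0}a_0,\\
a_i\xrightarrow{m=0}b_i,\qquad b_i\xrightarrow{n>0,\ n^-,\ m^+,\ m>0}b_i,\qquad b_i\xrightarrow{n=0}{\rm out}_i .
\end{gather*}
It is deterministic and reversible, and it takes $(m,n)=(2j+i,0)$ to $(j,0)$ at the exit ${\rm out}_i$. Its inverse, obtained by reversing the edges and exchanging increments and decrements, has two entrances and one exit. Insert a copy of the inverse in front of every vertex of $\mc M$ with two entering edges. The new machine is deterministic and reversible, and it halts exactly when $\mc M$ does. Now attach its own inverse at its final vertex. The inverse retraces the run, so the resulting machine, if it halts, does so with all counters zero.

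Index the four counters by $\mc P$. Let $Q$ consist of $q_0$, $q_f$ and two states $e^-,e^+$ for each edge $e$. Among the edges entering a vertex, call \emph{principal} the only one or, if there are two, the test $c>0$. Do likewise for the edges leaving it. Put $\rho(e^-)=e^+$. If $e,\tilde e$ are the principal edges entering and leaving a vertex, put $\rho(e^+)=\tilde e^-$. In this rule $q_0$ takes the place of $e^+$ at the initial vertex, and $q_f$ takes the place of $\tilde e^-$ at the final vertex. Put $\lambda(e^-)=p$ or $p^{-1}$ if $e$ increments or decrements the counter $p$, and $\lambda=1$ elsewhere.

The maps $\rho_p^+,\rho_p^0$ are the identity of $Q\setminus\{q_f\}$, with these exceptions:
\begin{itemize}
\item if $e,\tilde e$ are complementary tests of the counter $p$, then $\rho_p^0$ exchanges $e^-,\tilde e^-$ when they leave the same vertex, and exchanges $e^+,\tilde e^+$ when they enter the same vertex;
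\item $\rho_p^0(e^-)$ is undefined if $e$ decrements the counter $p$;
\item $\rho_p^+(q_0)$ is undefined.
\end{itemize}
The second exception ensures that integers go to integers. By the third, the orbit of $(q_0,N)$ ends at once if some $p\in\mc P$ divides $N$. Otherwise it follows the run of the machine, with counter values $(c_p)$ represented by $N\prod p^{c_p}$, since this integer is divisible by $p$ exactly when $c_p>0$. Both assertions follow.
\end{proof}

\subsection{The boundary conditions}
Write ${\rm e}(x)=e^{2\pi ix}$ and set
\[
\sigma=\frac{\tau s}{2\pi i}\quad\text{if }d=2,\qquad\qquad\sigma=\frac{\eta s}{2\pi}\quad\text{if }d=3 .
\]
For $|a|\le1$, let $S_a$ be the operator of the channel with parameters $(\lambda,\theta)=(1,2+a)$ if $d=2$, and $(\lambda,\theta,a)=(1,2,a)$ if $d=3$. In both cases it acts as multiplication by $e^{-2\tau s}{\rm e}(-a\sigma)$.

For $p\in\mc P\cup\{121\}$ we use the Fej\'er kernel
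\[
\chi_p(\sigma)=p^{-2}\sum_{j,l=0}^{p-1}{\rm e}\big((j-l)\sigma/p\big).
\]
On the real line, $0\le\chi_p\le1$ and $|\chi_p''|\le4\pi^2$. At an integer $N$, $\chi_p(N)$ equals $1$ if $p\mid N$ and $0$ otherwise. Hence $\chi_p'(N)=0$, and
\begin{equation}\label{fejer}
|\chi_p(\sigma)-\chi_p(N)|\le20(\sigma-N)^2\qquad(\sigma\in\R).
\end{equation}

Let $P,P_p^+,P_p^0$ be the matrices of the partial injections $\rho,\rho_p^+,\rho_p^0$ on $\C^Q$. Set $P_{121}^+=0$, $P_{121}^0=I$, and
\[
M_p(\sigma)=\chi_p(\sigma)P_p^++(1-\chi_p(\sigma))P_p^0 .
\]
The unit vector $\mathbf e_p=p^{-1/2}(1,\dots,1)^t\in\R^p$ is rational. With $\Pi=\mathbf e_p\mathbf e_p^t$ and $E_\pm=\diag(S_{\pm j/p})_{0\le j<p}\otimes I$, the circuit
\[
(\mathbf e_p^t\otimes I)\,E_-\,\big(\Pi\otimes P_p^++(I-\Pi)\otimes P_p^0\big)\,E_+\,(\mathbf e_p\otimes I)
\]
is passive and acts as $e^{-4\tau s}M_p(\sigma)$. Likewise $\mathbf e_4^t\diag(S_0,S_0,S_1,S_{-1})\mathbf e_4$ is passive and acts as $e^{-2\tau s}\cos^2(\pi\sigma)$.

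We apply in succession the five circuits of the first kind, then $K=20000$ copies of the second on each component, then the channel with $\lambda=\lambda(q)$, $\theta=2$, $a=0$ on the component $q$, and finally $P$. This gives a passive circuit with $\nu=K+11$ layers and rational coefficients:
\begin{equation}\label{T}
\begin{split}
T(\tau,\eta)&=P\,\diag(D_{\lambda(q)})\,e^{-2\nu\tau s}\,\Phi(\sigma),\\
\Phi(\sigma)&=\cos^{2K}(\pi\sigma)\,(1-\chi_{121}(\sigma))\,M_{49}M_{25}M_9M_4(\sigma).
\end{split}
\end{equation}
The power of the cosine will absorb the waves on which the tests are unreliable. The factor $1-\chi_{121}$ vanishes at $s=0$ and will exclude solutions which are singular at the corner. Since $M_4$ annihilates the component $q_f$, we may assume that $C_0$ does. Also $C_\nu=P$, whose row $q_0$ is zero.

From now on we take two identical copies of this circuit, still denoted by $T$, so that each component $X_q$ takes values in $\C^2$. Let $\iota_q$ be the injection of $\C^2$ as the component $q$. We connect the final state to the initial state by setting
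\begin{equation}\label{TJ}
T_J=(I+\iota_{q_0}J\iota_{q_f}^t)\,T,\qquad
J=\begin{pmatrix}1&0\\1&1\end{pmatrix}\ \text{ if }d=2,\qquad J=2I\ \text{ if }d=3 .
\end{equation}
In both cases $\norm J\le2$. In the rest of this section, $A$ is the operator of the problem attached to $T_J$.

\subsection{The non-halting case}
We first study the problem attached to $T$ with a source $\iota_{q_0}f$, which we call the \emph{open problem} with input $f$ and output $o=X_{q_f}$. The problem attached to $T_J$ is obtained by imposing $f=Jo$. Let $\mc U=L^2(\Gamma)^2$.

\begin{lemma}\label{open}
Let $\re\tau>0$, $F\in H$ and $f\in\mc U$. The open problem for $(\tau+\mc A)u=F$ has a unique solution $u\in H$. Its output belongs to $\mc U$, and
\begin{equation}\label{passive}
2\re\langle\mc Au,u\rangle_H\ge\norm o^2-\norm f^2 .
\end{equation}
For $F=0$, the map $f\mapsto o$ is given at each frequency $\eta$ by the norm convergent series $G(\tau,\eta)=\sum_{l\ge0}\iota_{q_f}^tT(\tau,\eta)^l\iota_{q_0}$.
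\end{lemma}

\begin{proof}
If $d=3$, take the Fourier transform in $z$ and fix $\eta$. Solving along the chords reduces the problem to
\[
X=TX+\iota_{q_0}f+F',\qquad\norm{F'}_{L^2}\le C\norm F .
\]
Any solution $u\in H$ satisfies $\min(1,s)^{1/2}X\in L^2$, by Lemma \ref{trace}. The matrix $e^{-2\nu\tau s}\Phi(\sigma)$ has norm at most $e^{-s\re\tau}$, because the circuit is passive and all its channels have $\theta\ge1$. This matrix is also $O(s)$ as $s\to0$. Therefore $TX\in L^2$, so that $X\in L^2$, and moreover $\norm{T(\tau,\eta)}<1$ on $L^2$. This gives existence, uniqueness and the series.

All traces are now in $L^2$. We have $\norm{g_{i+1}}\le\norm{r_i}$ and
\[
\norm{g_1}^2\le\norm X^2-\norm o^2=\norm{Pr_\nu}^2+\norm f^2-\norm o^2,
\]
so \eqref{passive} follows from \eqref{green}. It implies $2\re\tau\norm u^2+\norm o^2\le2\norm F\norm u+\norm f^2$. This bound is uniform in $\eta$, so we may integrate in $\eta$ when $d=3$.
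\end{proof}

The circuit follows the program exactly only when $\sigma$ is an integer. The next lemma controls all other frequencies.

\begin{lemma}\label{gain}
If $\mc M$ does not halt, then $\norm{G(\tau,\eta)}\le1/4$ for $\re\tau>0$.
\end{lemma}

\begin{proof}
By \eqref{max}, it suffices to bound a partial sum $G_n$ of the series when $\re\tau=0$. Then $\sigma$ is real and proportional to $s$. We may consider a single copy of the circuit.

Define a Markov chain on $Q\times\R$ as follows. At $(q,\sigma)$ the chain is \emph{absorbed} with probability $1-\cos^{2K}(\pi\sigma)$. If it is not, it stops with probability $\chi_{121}(\sigma)$. Otherwise, for each $p\in\mc P$ in turn, it applies $\rho_p^+$ with probability $\chi_p(\sigma)$ and $\rho_p^0$ with the complementary probability. From the resulting state $q'$ it moves to $(\rho(q'),\lambda(q')\sigma)$. It also stops whenever a map is undefined. Expanding \eqref{T} gives
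\[
G_n=\sum_{\mathfrak p}D_{\lambda_{\mathfrak p}}m_{\mathfrak p}.
\]
Here $\mathfrak p$ runs over the sequences of choices leading from $q_0$ to $q_f$ in at most $n$ steps, $\lambda_{\mathfrak p}$ is the product of the multipliers along $\mathfrak p$, and $|m_{\mathfrak p}(s)|$ is the probability that the chain started at $(q_0,\sigma)$ follows $\mathfrak p$. We claim that, for all $s$,
\begin{equation}\label{schur}
\sum_{\mathfrak p}|m_{\mathfrak p}(s)|\le\frac1{18},\qquad\sum_{\mathfrak p}|m_{\mathfrak p}(s/\lambda_{\mathfrak p})|\le1 .
\end{equation}

Consider a step from $(q,\sigma)$. Let $N$ be a nearest integer to $\sigma$, and put $\delta=|\sigma-N|$ and $\kappa=\cos^{2K}(\pi\delta)$. Call the step \emph{faulty} if the chain is not absorbed and either $\delta\ge1/100$ or one of the four choices differs from the one the program makes at $N$. By \eqref{fejer}, the step is faulty with probability at most $10^4\delta^2\kappa$. Since $\cos^{-2}(\pi\delta)=1+\tan^2(\pi\delta)\ge1+9\delta^2$, the probability of absorption is
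\[
1-\kappa\ge9K\delta^2\kappa=18\cdot10^4\delta^2\kappa .
\]
Absorption occurs at most once. Summing over the steps, we see that a faulty step ever occurs with probability at most $1/18$. At a step which is not faulty, the integer $\lambda(q')N$ lies within $49/100$ of $\lambda(q')\sigma$. Thus, in the absence of faults, the state and the nearest integer follow an orbit of the program, which does not reach $q_f$ by Lemma \ref{prog}. This proves the first bound in \eqref{schur}.

Since all the maps are injective, the chain can also be run backwards. From $(q,\sigma)$ one recovers $q'=\rho^{-1}(q)$ and $\sigma/\lambda(q')$, makes the random choices with their probabilities at $\sigma/\lambda(q')$, and applies the inverse maps in reverse order. Then $|m_{\mathfrak p}(s/\lambda_{\mathfrak p})|$ is the probability that the backward chain started at $(q_f,\sigma)$ retraces $\mathfrak p$. These events are disjoint because $q_0$ has no predecessor. This proves the second bound.

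By the Cauchy--Schwarz inequality and \eqref{schur},
\[
\norm{G_nf}^2\le\int_0^\infty\sum_{\mathfrak p}|m_{\mathfrak p}(s/\lambda_{\mathfrak p})|\,|f(s/\lambda_{\mathfrak p})|^2\frac{ds}{\lambda_{\mathfrak p}}\le\frac1{18}\norm f^2.\qedhere
\]
\end{proof}

\begin{prop}\label{good}
If $\mc M$ does not halt, then $-A$ generates a bounded strongly continuous semigroup on $H$, for $d=2$ and for $d=3$.
\end{prop}

\begin{proof}
We use the Lax--Phillips model and the small gain argument of systems theory (see \cite{Sta05}). On $L^2(0,\infty;\mc U)\times H\times L^2(0,\infty;\mc U)$ let
\[
\mathbf A(\varphi,u,\psi)=(-\varphi',\mc Au,\psi').
\]
Its domain is defined by requiring that $\varphi,\psi\in H^1$, that $\mc Au\in H$, and that $u$ satisfy the boundary conditions of the open problem with input $\varphi(0)$ and output $\psi(0)$. By \eqref{passive}, $\mathbf A$ is accretive. Solving for $\varphi$, then for $u$ by Lemma \ref{open}, and then for $\psi$, we see that $I+\mathbf A$ is onto. By the Lumer--Phillips theorem, $-\mathbf A$ generates a contraction semigroup.

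The orbit of $(f,u_0,0)$ has the form $\big(f(t+\cdot),u(t),o(t-\cdot)\big)$, where $o$ vanishes at negative times. Hence $u$ is continuous with values in $H$, and
\begin{equation}\label{energy}
\norm{u(t)}^2+\int_0^t\norm o^2\le\norm{u_0}^2+\int_0^t\norm f^2 .
\end{equation}
The Laplace transform of the orbit is given by the resolvent of $\mathbf A$. So $\hat u(\tau)$ solves the open problem for $(\tau+\mc A)\hat u=u_0$, with input $\hat f(\tau)$ and output $\hat o(\tau)$.

Write $o=\mc Ou_0+\mc Gf$. Then $\norm{\mc O}\le1$ by \eqref{energy}, and $\norm{\mc G}\le1/4$ by Lemma \ref{gain} and Plancherel's theorem. Choose $f=(I-J\mc G)^{-1}J\mc Ou_0$, so that $f=Jo$ and $\norm f\le4\norm{u_0}$. The operators $S(t)u_0=u(t)$ are then strongly continuous, with $\norm{S(t)}^2\le17$. Moreover $\hat u(\tau)\in\mc D(A)$ and $(\tau+A)\hat u(\tau)=u_0$.

The operator $\tau+A$ is also injective. Indeed, an element of its kernel gives $X=T_JX$. For almost every $\eta$ we have $X\in L^2(0,\infty)$, as in the proof of Lemma \ref{open}. Then $X_{q_0}=JGX_{q_0}$, whence $X_{q_0}=0$ and $X=0$.

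Thus the Laplace transform of $S$ is $(\tau+A)^{-1}$. A bounded strongly continuous family with this property is the semigroup generated by $-A$ \cite[Theorem 3.1.7]{ABHN}.
\end{proof}

\subsection{The halting case}
Suppose that $\mc M$ halts. Let $(q_l,N_l)$, $0\le l\le L$, be the orbit of $(q_0,1)$, so that $q_L=q_f$ and $N_L=1$. No $N_l$ is divisible by $121$. Define the integer
\[
\Theta=2\nu(N_0+\dots+N_{L-1}).
\]
The matrix $P\Phi(N_l)$ is that of a partial injection taking $q_l$ to $q_{l+1}$, and $\Phi'(N_l)=0$. Consequently, if $X=T_JX+\iota_{q_0}h$ and the value of $\sigma$ at $s$ is close to $1$, then \eqref{T} gives
\begin{equation}\label{step}
N_{l+1}^{1/2}X_{q_{l+1}}(N_{l+1}s)=e^{-2\nu\tau N_ls}N_l^{1/2}\Big(X_{q_l}(N_ls)+O(|\sigma-1|^2)\,|X(N_ls)|\Big).
\end{equation}
In addition $X_{q_0}=JX_{q_f}+h$. The constants in this subsection depend on $\mc M$. We fix $\zeta\in\mc C_c^\infty([0,1))$ with $\zeta(0)=1$.

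\begin{prop}\label{bad2}
If $\mc M$ halts and $d=2$, then neither $-A$ nor any restriction of it generates a strongly continuous semigroup on $H$.
\end{prop}

\begin{proof}
Let $\tau=\gamma+2\pi i$ with $\gamma>0$ small, and let $h=(h_1,0)\ne0$ be an $L^2$ function supported in $[1,1+\gamma]$. Define $u_h$ by giving the modes $v$ of the first layer the values $C_0\iota_{q_0}h(x_1+x_2)\zeta(x_2)$, and all other modes the value zero. Then $u_h$ satisfies the boundary conditions with source $\iota_{q_0}h$. Since $x_1+x_2$ is constant along the characteristics of $v$, the function $F=-(\tau+\mc A)u_h$ satisfies $\norm{u_h}+\norm F\le C\norm h$.

Let $u\in\mc D(A)$ be any solution of $(\tau+A)u=F$. The traces of $u+u_h$ give a solution of $X=T_JX+\iota_{q_0}h$, and by Lemma \ref{trace}
\[
\Lambda:=\norm X_{L^2(1,\,2\max N_l)}\le C(\norm u+\norm h).
\]
For $s\in[1,1+\gamma]$ we have $\sigma=1+O(\gamma)$ and $a(s):=e^{-\tau\Theta s}=1+O(\gamma)$. Iterating \eqref{step}, we find
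\[
\norm{(I-aJ)X_{q_0}-h}_{L^2(1,1+\gamma)}\le C\gamma^2\Lambda .
\]
Multiply by the row vector $(a,1-a)$, for which $(a,1-a)(I-aJ)=(0,(1-a)^2)$. This gives $\norm h\le C\gamma^2\Lambda$. For small $\gamma$ we conclude that $\norm u\ge c\gamma^{-2}\norm h$.

Suppose that a restriction of $-A$ generates a semigroup bounded by $Me^{\omega_0t}$. Its resolvent at $\mu\tau$ has norm at most $2M/(\mu\gamma)$ for large $\mu$. Since $\mc D(A)$ is invariant under dilations, rescaling by $\mu$ produces a solution $u\in\mc D(A)$ of $(\tau+A)u=F$ with $\norm u\le2M\gamma^{-1}\norm F$. This is a contradiction for small $\gamma$.
\end{proof}

\begin{prop}\label{bad3}
If $\mc M$ halts and $d=3$, then the problem attached to $T_J$ is not solvable.
\end{prop}

\begin{proof}
Take $0\le\varphi\in\mc C_c^\infty(2/3,4/3)$ equal to $1$ near $1$. Let $h=(h_1,0)$, where
\[
h_1(t,s,z)=\sum_{j\ge1}e^{-j^2}\varphi(2^jt)\,\varphi(2^js)\,\varphi(z)\,{\rm e}(2^jz).
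\]
Define $u_h$ as before, now with the values $C_0\iota_{q_0}h(t,x_1,x_3)\zeta(x_2/x_1)$. The series converges with all its derivatives. Hence $F=-(\p_t+\mc A)u_h$ belongs to $\mc C_c^\infty(\R\times\overline\Omega)$ and vanishes for $t\le0$.

Suppose that there is a solution $u\in L^2((-\infty,t_1)\times\Omega)$ vanishing for $t<0$. The traces of $u+u_h$ satisfy $X=T_JX+\iota_{q_0}h$ for $t<t_1$. By Lemma \ref{trace}(i), applied along the characteristics in space-time, $s^{1/2}X$ is square integrable on $\{t<t_1,\ s<1\}$.

Take the Fourier transform in $z$. As $\sigma$ does not depend on $\tau$, relation \eqref{step} holds in the time variable, with the exponential replaced by the delay $2\nu N_ls$. For large $j$, set
\[
n=\lfloor2^jt_1/(4\Theta)\rfloor,\quad\delta=2^{-n/2},\quad
\mc W=\{(s,\eta):|2^js-1|\le\delta,\ |\eta-2\pi2^j|\le\delta\}.
\]
On $\mc W$ we have $\sigma=1+O(\delta)$. So the first component $Y$ of $\hat X_{q_0}$ satisfies
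\[
Y(t)=2Y(t-\Theta s)+\hat h_1(t)+E(t),
\]
where, in the norm of $L^2((-\infty,t_1)\times\mc W)$,
\[
\norm Y\le C2^{j/2},\qquad\norm E\le C2^{j/2}\delta^2,\qquad\norm{\hat h_1}\ge c\,2^{-j}e^{-j^2}\delta .
\]
For $0\le l\le n$, let $y_l$ be the norm of $Y$ on the part of this set where $l\Theta s<t<(l+1)\Theta s$. Note that $(n+1)\Theta s<t_1$, and that $\hat h_1$ is supported in the part $l=0$. Hence $y_0\ge\norm{\hat h_1}-\norm E$ and $y_{l+1}\ge2y_l-\norm E$, so that
\[
C2^{j/2}\ge y_n\ge2^n\big(\norm{\hat h_1}-2\norm E\big).
\]
Since $2^n\delta^2=1$, it follows that $2^{n/2}\le C2^{3j/2}e^{j^2}$. This fails for large $j$, because $n$ grows like $2^j$.
\end{proof}

\section{The strongly well-posed case}\label{s4}

The well-posed problems of Section \ref{s3} need not satisfy the trace estimate in \eqref{kreiss}. For strong well-posedness we therefore start from two other undecidable problems.

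\subsection{The quarter plane}
A \emph{tile set} is a pair of relations $\mc H,\mc V\subset\{1,\dots,n\}^2$. A \emph{tiling} is a map $\Z^2\to\{1,\dots,n\}$ under which horizontally adjacent pairs belong to $\mc H$ and vertically adjacent pairs belong to $\mc V$. By Berger's theorem \cite{Ber66}, no algorithm decides whether a tile set admits a tiling.

Fix $\alpha,\beta\in(0,1)$, algebraically independent over $\Q$. We represent the tile $i$ by the roots of unity of order $i$, that is, by the zeros of the cyclotomic polynomial $\phi_i$. On the torus $|z_0|=|z_1|=|z_2|=1$, set
\[
\Xi=\prod_{(i,j)\in\mc H}\big(|\phi_i(z_0)|^2+|\phi_j(z_1)|^2\big)+\prod_{(i,j)\in\mc V}\big(|\phi_i(z_0)|^2+|\phi_j(z_2)|^2\big).
\]
This is a nonnegative Laurent polynomial with integer coefficients. It vanishes exactly when $z_0,z_1,z_2$ are roots of unity whose orders $i_0,i_1,i_2$ satisfy $(i_0,i_1)\in\mc H$ and $(i_0,i_2)\in\mc V$.

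Let $\Lambda$ be the sum of the absolute values of the coefficients of $\Xi$. Let $M$ be a multiple of $n!$ which exceeds $|j_0|+|j_1|+|j_2|$ for every monomial $z_0^{j_0}z_1^{j_1}z_2^{j_2}$ of $\Xi$, and write
\[
\psi=z_0^M(1-\Xi/\Lambda)=\sum_jc_jz_0^{j_0}z_1^{j_1}z_2^{j_2},\qquad c_j\in\Q .
\]
Then $\psi=1$ on the zeros of $\Xi$, and $|\psi|<1$ elsewhere. For each monomial of $\psi$, the number $\theta_j=j_0+j_1\alpha^2+j_2\beta^2$ is positive. Writing $W_{\lambda,\theta}$ for the operator \eqref{symbol}, we define the scalar circuit with one layer
\begin{equation}\label{wang}
T=\frac12\sum_jc_j\big(W_{\alpha^2,\theta_j}+W_{\beta^2,\theta_j}\big).
\end{equation}
The problem attached to it has coefficients in $\Q(\alpha,\beta)$.

\begin{prop}\label{tiles}
The problem attached to \eqref{wang} is strongly well-posed if and only if the tile set admits no tiling.
\end{prop}

\begin{proof}
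For $\omega\in\R$ and $(l,m)\in\Z^2$, set
\[
\lambda_{lm}=\alpha^{2l}\beta^{2m},\qquad z_{lm}=e^{-i\omega\lambda_{lm}s},\qquad\psi_{lm}=\psi(z_{lm},z_{l+1,m},z_{l,m+1}).
\]
Then $T(i\omega)=\frac12(D_{\alpha^2}+D_{\beta^2})\psi_{00}$ and $\psi_{00}D_{\lambda_{lm}}=D_{\lambda_{lm}}\psi_{lm}$.

Suppose that there is no tiling. By compactness, some triangle $\Delta=\{l,m\ge0,\ l+m<N\}$ cannot be tiled. Expand $T(i\omega)^N$ as an average over the $2^N$ lattice paths $\mathfrak p$ which start at the origin and make $N$ steps to the right or upwards. By convexity,
\[
\norm{T(i\omega)^NX}^2\le\int_0^\infty\Big(2^{-N}\sum_{\mathfrak p}\prod_{(l,m)\in\mathfrak p\cap\Delta}|\psi_{lm}|^2\Big)|X|^2\,ds .
\]
Regard the expression in parentheses as a continuous function of finitely many independent variables $z_{lm}$ on the unit circle. Every point of $\Delta$ lies on some path. So if this function took the value $1$, the orders of the $z_{lm}$ would tile $\Delta$. Its maximum is therefore less than $1$. By \eqref{max}, $\norm{T^N}<1$ on $L^2_1$, and Proposition \ref{red} gives strong well-posedness.

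Suppose now that $(i_{lm})$ is a tiling, and fix $N$ and $\varepsilon>0$. The numbers $\lambda_{lm}$ are linearly independent over $\Q$. By Kronecker's theorem we can choose $\omega$ so that, at $s=1$, each $z_{lm}$ with $0\le l,m\le N$ is as close as we wish to ${\rm e}(1/i_{lm})$. Hence $|\psi_{lm}-1|<\varepsilon$ for $0\le l,m<N$, for all $\omega$ in some interval and all $s$ in an interval $\mc I$ around $1$. Shrink $\mc I$ so that the intervals $\lambda_{lm}\mc I$, $0\le l,m\le N$, are disjoint. For a unit vector $\varphi\in L^2(\mc I)$, the function $X=\sum_{0\le l,m<N}D_{\lambda_{lm}}\varphi$ satisfies
\[
\norm X=N,\qquad\norm{X-T(i\omega)X}\le\varepsilon N+\sqrt{2N}.
\]
By Plancherel's theorem, $I-T$ is not bounded below on $L^2(\R\times\Gamma)$. By Proposition \ref{red}, the problem is not strongly well-posed.
\end{proof}

\subsection{The orthant}\label{orthant}
Here $k=d=4$ and $\Gamma=(0,\infty)^3$. A Turing machine is \emph{mortal} if it halts from every state and every two-sided infinite tape. By Hooper's theorem \cite{Hoo66}, no algorithm decides mortality. By compactness, the running times of a mortal machine are bounded.

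An \emph{elementary map} $E$ of $\R^3$ has the form
\[
x_i\mapsto\lambda x_i,\qquad x_j\mapsto x_j+a_jx_i\quad(j\ne i),
\]
for some $i\in\{1,2,3\}$ and rational numbers $\lambda>0$ and $a_j$. To realize it by a channel, take a rational $c>\max|a_j|$. Give $v$ the velocity components $-1,c,1$ and $w$ the components $\lambda,a_j-c,-1$, in the directions $x_i$, $x_j$ ($j\ne i$) and $x_4$ respectively. Impose $v=0$ on the two faces $\Gamma_j$ and $w=v$ on $\Gamma_i$. Following the characteristics backwards from $\Gamma$, we get
\[
(Wg)(t+2x_i,Ex)=g(t,x)\qquad\text{if }x\in\Gamma\text{ and }Ex\in\Gamma,
\]
and $Wg=0$ outside $E\Gamma$. A signal which $E$ sends out of $\Gamma$ is lost through another face. In particular, the channel of $E$ followed by that of $E^{-1}$ keeps only the points with $Ex\in\Gamma$, and returns them to their place.

Take a Turing machine with alphabet $\{0,\dots,m-1\}$, $m\ge2$. Following \cite{Moo90}, we encode the tape $(t_j)$, with the head at $j=0$, by the expansions in base $m$
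\[
x_2/x_1=0.t_0t_1t_2\dots,\qquad x_3/x_1=0.t_{-1}t_{-2}\dots
\]
These are unique outside a null set. For a given state and given $t_0,t_{-1}$, the machine either halts or makes a move of the form
\[
(x_1,x_2,x_3)\mapsto(x_1,\ m^{\pm1}x_2+ax_1,\ m^{\mp1}x_3+a'x_1),\qquad a,a'\in\Q,
\]
defined on the cone
\[
t_0x_1<mx_2<(t_0+1)x_1,\qquad t_{-1}x_1<mx_3<(t_{-1}+1)x_1 .
\]
Each of these four inequalities is imposed by a pair $E,E^{-1}$. The move is then performed by three elementary maps: we scale $x_2$, scale $x_3$, and add the multiples of $x_1$. So each move is realized by a chain of eleven channels.

Let $T$ be the circuit with one component for each state, in which the component of a state is sent into the chains of all the moves from that state, and the output of each chain is added to the component of the new state. The attached problem has rational coefficients.

\begin{prop}\label{mortal}
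The problem attached to $T$ is strongly well-posed if and only if the Turing machine is mortal.
\end{prop}

\begin{proof}
If the machine is mortal, then $T$ is nilpotent and Proposition \ref{red} applies. Otherwise, for each $N$ there are a state and a set of positive measure in $\Gamma$ on which the machine makes the same first $N$ moves. Let $h\ge0$ be a unit vector of $L^2(\R\times\Gamma)$ carried by this state and this set. The moves preserve volume, so $T^lh$ is a nonnegative unit vector for $l\le N$. For $X=\sum_{l<N}T^lh$ we get $\norm X_0^2\ge N$ and $\norm{X-TX}_0\le2$. By Proposition \ref{red}, the problem is not strongly well-posed.
\end{proof}

\section{Undecidability results and additional remarks}\label{s5}

We now combine the preceding sections. Recall that the problems \eqref{sys} are symmetric hyperbolic with constant coefficients, that every face is noncharacteristic, and that every face satisfies the uniform Kreiss condition.

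\begin{thm}\label{main1}
For problems \eqref{sys} with rational matrices $A_i,B_i$, none of the following properties can be decided by an algorithm:
\begin{enumerate}[(i)]
\item well-posedness in $L^2$ in the quarter plane;
\item solvability in the quarter space, or any property there which follows from well-posedness in $L^2$ and implies solvability;
\item strong well-posedness in the orthant $(0,\infty)^4$.
\end{enumerate}
\end{thm}

\begin{proof}
The matrices of the problem attached to \eqref{TJ} are rational and computable from $\mc M$. By Propositions \ref{good}, \ref{bad2} and \ref{bad3}, this problem has the property in (i) or (ii) exactly when $\mc M$ does not halt. Thus (i) and (ii) follow from Minsky's theorem. Part (iii) follows from Proposition \ref{mortal} and Hooper's theorem.
\end{proof}

\begin{thm}\label{main2}
Let $\alpha,\beta\in(0,1)$ be algebraically independent. No algorithm decides strong well-posedness in the quarter plane for problems \eqref{sys} whose coefficients are given as rational functions of $\alpha,\beta$ over $\Q$.
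\end{thm}

\begin{proof}
The circuit \eqref{wang} is computable from the tile set. We conclude by Proposition \ref{tiles} and Berger's theorem.
\end{proof}

\begin{rmk}
Theorem \ref{main2} applies to almost every pair $(\alpha,\beta)$, and it does not come from any difficulty in computing with these numbers. For instance, $\alpha=e^{-1}$ and $\beta=e^{-\sqrt2}$ are algebraically independent by the Lindemann--Weierstrass theorem. The sign of an element of $\Q(\alpha,\beta)$ is then computable, so the Kreiss condition in a half-space is decidable over this field.
\end{rmk}

\begin{rmk}
An algebraic criterion already fails for four unknowns. Take $T=\frac12(W_{1,1}-W_{1,\theta})$ in the quarter plane. By Proposition \ref{red}, the problem is strongly well-posed exactly when $1-\frac12(e^{-\tau}-e^{-\theta\tau})$ stays away from zero for $\re\tau>0$. This means that $(1,-1)$ is not in the closure of $\{(e^{i\omega},e^{i\theta\omega}):\omega\in\R\}$, that is, that $\theta$ is rational with odd denominator. This set of values of $\theta$ is not semialgebraic. Such dependence on ratios of delays is classical for difference equations \cite{HV93}.
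\end{rmk}

\begin{rmk}
Our theorems are compatible with characterizations by the invertibility of an operator, such as Proposition \ref{red}. They show that this invertibility cannot in general be checked. The size of our systems grows with the machine or the tile set, and the systems are not strictly hyperbolic, so effective criteria may exist for narrower classes. We have not determined whether Theorem \ref{main2} holds with rational coefficients, nor whether solvability is undecidable in the quarter plane.
\end{rmk}

\end{document}
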